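\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\Re{\mathrm{Re}\,}
\def\F{\mathcal{F}}

\begin{document}

\title{\bf Size of the hole and circulation of a fast rotating Bose-Einstein condensate in a harmonic plus Gaussian trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of a rotating Bose-Einstein condensate in a harmonic trap with a central barrier $Ae^{-l^2r^2}$, as the rotational frequency $\Omega$ approaches the trap frequency $1$. For the full Gross-Pitaevskii energy, and without any ansatz, we prove that the central hole has radius $R_1=\sqrt M+O(1)$ and that the circulation inside it is $M+O(\ln M)$, where $M=|\ln(1-\Omega)|/[2\ln(1+l^2)]+O(1)$. These laws correct the estimates of Aftalion and Mason. The Thomas-Fermi inner radius is too small by a constant factor, and the circulation is asymptotic to $R_1^2$ instead of $R_1R_2$, where $R_2$ is the outer radius. The outer part of the hole is a wide ring which contains almost none of this circulation.
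\end{abstract}

\maketitle

\section*{I. INTRODUCTION}

A rotating Bose-Einstein condensate carries its angular momentum in quantized vortices, which form large triangular arrays when the rotation is fast \cite{Fetter09,Ketterle}. In a harmonic trap, as the rotational frequency $\Omega$ approaches the trap frequency (taken equal to $1$), the cloud expands and the wave function falls into the lowest Landau level (LLL) \cite{ho,abd,ABN,AB08}. This limit is now well understood. Nguyen and Rougerie \cite{NR} proved that the coarse grained density has a Thomas-Fermi profile. Di Fratta and Slastikov identified its coupling constant with that of the triangular lattice \cite{DS1}, and showed that the vortices in the bulk form a single crystal \cite{DS2}.

If a quartic term is added to the trap, the centrifugal force opens a hole at the center. The circulation around this hole is carried by vortices which cannot be seen in the density \cite{FB,fjs}. Their arrangement in the LLL is studied in \cite{br,R11}, and the transition to a giant vortex is proved in \cite{CRY} for a flat trap. In these problems the hole is comparable in size to the condensate.

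The trap used in the experiment of Bretin et al.\ \cite{bssd} is the sum of a harmonic term and a Gaussian $Ae^{-l^2r^2}$. Aftalion and Mason \cite{AM} analyzed this potential as $\Omega\to1$, by means of an approximate LLL ground state. They found an annulus of outer radius $R_2\propto(1-\Omega)^{-1/4}$, with inner radius and circulation
\begin{equation}\label{AM}
R_1^{\rm TF}=\frac1l\left[\ln\frac A\mu\right]^{1/2},\qquad \nu\sim R_1^{\rm TF}R_2 .
\end{equation}
Here $\mu\propto\sqrt{1-\Omega}$ is the chemical potential measured from the LLL. To our knowledge, these estimates have been neither proved nor revised. The results of \cite{NR,DS1,DS2} do not apply to them, since the hole is negligible on the scale of the cloud and the circulation has to be read where the density is a small fraction of its bulk value.

Here we determine both quantities for every ground state of the Gross-Pitaevskii energy. We prove that the hole has radius $R_1$, up to a bounded error, and that on circles well inside its boundary the winding number is $\nu$, with
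\begin{equation}\label{main}
R_1^2=\frac{|\ln(1-\Omega)|}{2\ln(1+l^2)}+O(1),\qquad \nu=R_1^2+O(\ln R_1).
\end{equation}
The precise statement is in Sect.\ IV\,E. Both formulas in Eq.\ (\ref{AM}) therefore fail at leading order, the second one by a power of $1-\Omega$.

The constant $\ln(1+l^2)$ is known from the linear problem. Raikov and Warzel \cite{RW} showed that a Gaussian potential raises asymptotically $|\ln\mu|/\ln(1+l^2)$ states of a Landau level by more than $\mu$. The barrier thus acts as a wall in angular momentum. To obtain the circulation, one has to show that the interacting condensate occupies the very first states beyond this wall. Cutting and pasting in real space is not accurate enough, because its cost is of the order of the perimeter of the hole. Instead we shift all the angular momenta by the same integer, an operation familiar from Laughlin's flux insertion argument \cite{Laughlin}, and prove that the interaction energy is almost affine in the shift. No information on the vortex lattice is needed.

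Section II sets up the problem, and Sect.\ III gives bounds on the ground state. The inner radius and the circulation are derived in Sect.\ IV. In Sect.\ V we compare them with the Thomas-Fermi estimates.

\section*{II. FORMULATION}

We use the oscillator units of \cite{AM} and write $z=x+iy$, $r=|z|$. A ground state $\psi$ minimizes
\begin{equation}\label{en}
E[\psi]=\langle\psi,(H_\Omega+U)\psi\rangle+\frac g2\int|\psi|^4,\qquad
H_\Omega=-\frac12\nabla^2+\frac12r^2-\Omega L_z,\qquad U=Ae^{-l^2r^2},
\end{equation}
under the constraint $\|\psi\|=1$. Here $\|\cdot\|$ is the $L^2$ norm and $\|\cdot\|_p$ the $L^p$ norm. For $0<\Omega<1$, ground states exist and are smooth. The parameters $g,A,l>0$ are fixed, and we set
\[
\delta=1-\Omega,\qquad \kappa=1+l^2,\qquad \gamma=\frac{1+l^2}{1+2l^2}\in(1/\kappa,1).
\]
Throughout, $\delta$ is small enough. The positive constants $c$ and $C$ depend only on $g,A,l$, and $a\asymp b$ means $cb\le a\le Cb$.

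We have $H_\Omega=1+(1+\Omega)\hat n+\delta\hat m$ and $L_z=\hat m-\hat n$, where $\hat n$ and $\hat m$ are commuting number operators. The LLL is the space $\hat n=0$. It consists of the functions $f(z)e^{-r^2/2}$ in $L^2$ with $f$ analytic, and has the orthonormal basis
\begin{equation}\label{phi}
\phi_m=\frac{z^me^{-r^2/2}}{\sqrt{\pi m!}},\qquad
|\phi_m|^2\le \frac{Ce^{-(r-\sqrt m)^2}}{\sqrt{1+m}},\qquad \sum_m|\phi_m|^2=\frac1\pi .
\end{equation}
The inequality follows from Stirling's formula, and implies $\|\phi_m\|_1\le C(1+m)^{1/4}$. The kernel of the projector $\Pi$ onto the LLL has modulus $\pi^{-1}e^{-|z-z'|^2/2}$, so that $\Pi$ is bounded from $L^p$ to $L^q$ for $p\le q$. For $v$ in the LLL, the mean value inequality gives
\begin{equation}\label{mean}
|v(z)|^p\le C\int_{|z'-z|<1}|v|^p,\qquad p=2,4 .
\end{equation}

Let $H=H_\Omega-1+U\ge0$. The ground state solves $H\psi+g|\psi|^2\psi=\mu\psi$, which defines $\mu$. We define $M$, $R_1$, $R_2$ and $h$ by
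\begin{equation}\label{defM}
A\kappa^{-M-1}=\mu,\qquad R_1=\sqrt M,\qquad R_2=\sqrt{\mu/\delta},\qquad h=R_2^{-2}.
\end{equation}
Gaussian integration yields
\begin{equation}\label{toep}
\langle\phi_m,U\phi_m\rangle=\mu\kappa^{M-m},\qquad \|U\phi_m\|^2=A\mu\,\kappa^{M-m}\gamma^{m+1}.
\end{equation}

It is convenient to work with $u=(g/\mu)^{1/2}\psi$. With $Q(v)=\int|v|^4$, the function $u$ minimizes
\[
\F(v)=\mu^{-1}\langle v,Hv\rangle-\|v\|^2+\tfrac12Q(v)
\]
among functions of mass $\|v\|^2=N\equiv g/\mu$, and it satisfies
\begin{equation}\label{GP}
\mu^{-1}Hu+|u|^2u=u .
\end{equation}
On the LLL the functional reduces to
\begin{equation}\label{FLLL}
\F(v)=\sum_m(\kappa^{M-m}+hm-1)|a_m|^2+\tfrac12Q(v),\qquad v=\sum_m a_m\phi_m .
\end{equation}
We write $u=u_0+u_\perp$ with $u_0=\Pi u=\sum c_m\phi_m$. The average of $|u|^2$ over the circle of radius $r$ is denoted by $\rho(r)$. The circulation $\nu(r)$ is the winding number of $\psi$ on this circle, and is defined when $\psi$ has no zero there.

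\section*{III. A PRIORI ESTIMATES}

\subsection*{A. The Chemical Potential}

Given a finite set $I$ of integers, let $y_I=\sum_{m\in I}e^{i\alpha_m}\phi_m$ and $\sigma_I=\sum_{m\in I}|\phi_m|^2\le1/\pi$. An overline denotes here the average over independent uniform phases $\alpha_m$. Since $\overline{|y_I|^2}=\sigma_I$ and $\overline{|y_I|^4}\le2\sigma_I^2$, we have for any $v$
\begin{equation}\label{random}
\overline{Q(v+y_I)}\le Q(v)+4\int\sigma_I|v|^2+\frac{2|I|}\pi .
\end{equation}
Let $e=E[\psi]-1$, so that $e\le\mu\le2e$. The trial states $y_I/\sqrt J$, with $I=\{J+1,\dots,2J\}$ and $J=\lceil\delta^{-1/2}\rceil$, give $e\le C\sqrt\delta$. Conversely $H\ge\delta(\hat n+\hat m)\ge\delta(r^2/2-1)$, and minimizing over the density gives $e\ge c\sqrt\delta$. Hence
\begin{equation}\label{mu}
\mu\asymp h\asymp\kappa^{-M}\asymp\sqrt\delta,\qquad M=\frac{|\ln\delta|}{2\ln\kappa}+O(1).
\end{equation}
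In particular $\mu$ is exponentially small in $M$.

\subsection*{B. The Higher Landau Levels}

Since $U\le A$, any function $v$ satisfies
\begin{equation}\label{coer}
\langle v,Hv\rangle\ge\|v-\Pi v\|^2+\langle v,Uv\rangle\ge c\left(\|v-\Pi v\|^2+\langle\Pi v,U\Pi v\rangle\right).
\end{equation}
The scalar product of Eq.\ (\ref{GP}) with $u$ gives $\langle u,Hu\rangle\le g$, $Q(u)\le g/\mu$ and $\F(u)=-Q(u)/2$. It follows that $\|Uu_0\|\le C$ and $\|u_0\|_\infty\le C\mu^{-1/4}$.

The component of Eq.\ (\ref{GP}) outside the LLL is
\[
[(1+\Omega)\hat n+\delta\hat m-\mu]u_\perp=-(1-\Pi)(Uu+\mu|u|^2u).
\]
The bracket is at least $\hat n$ when $\hat n\ge1$. Taking the scalar product with $u_\perp$, we get $\|u_\perp\|\le\|Uu_0\|+\mu\|u\|_6^3$. The equation then bounds $\|\hat nu_\perp\|$ by a constant times the same quantity. The projector onto each Landau level has a kernel equal to $1/\pi$ on the diagonal, so that $\|u_\perp\|_\infty\le C\|\hat nu_\perp\|$ by the Cauchy-Schwarz inequality. Thus
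\begin{equation}\label{perp}
\|u_\perp\|+\|u_\perp\|_\infty\le C\left(\|Uu_0\|+\mu\|u\|_6^3\right).
\end{equation}
Since $\mu\|u\|_6^3\le\mu\|u\|_\infty\|u\|_4^2\le C\mu^{1/2}(\mu^{-1/4}+\|u_\perp\|_\infty)$, we obtain the first bounds
\begin{equation}\label{first}
\|u_\perp\|+\|u_\perp\|_\infty\le C,\qquad \|u\|_\infty\le C\mu^{-1/4}.
\end{equation}

\subsection*{C. Local Bounds}

Let $w=e^{-\eta d}$, where $d$ is the distance to a point or to a circle and $0<\eta<1$. Put $Q_w=\int w|u_0|^4$. From $|w(z')-w(z)|\le\eta|z-z'|e^{|z-z'|}w(z)$ we get
\[
|\Pi(wu_0)-wu_0|\le\eta\,w\,(k*|u_0|),\qquad k(z)=re^{r-r^2/2},
\]
and Jensen's inequality gives $\int w(k*|u_0|)^4\le CQ_w$. Since $|u_\perp|\le C$, replacing $\Pi(wu_0)$ by $wu_0$ in $\langle\Pi(wu_0),|u|^2u\rangle$ produces an error of at most $C\eta(Q_w+\int w)$. We fix $\eta$ small enough, and Young's inequality yields
\begin{equation}\label{weight}
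\Re\langle\Pi(wu_0),|u|^2u-u\rangle\ge\tfrac12Q_w-C\int w .
\end{equation}

{\it Far from the barrier.} Take $d=|z-z_0|$, and test Eq.\ (\ref{GP}) against $\Pi(wu_0)$. If $u_0=fe^{-r^2/2}$, then $\hat mu_0=zf'e^{-r^2/2}$. After an integration by parts, the contribution of $H_\Omega-1$ is
\[
h\,\Re\langle wu_0,\hat mu_0\rangle=h\int\left(r^2w-w-\tfrac12r\partial_rw\right)|u_0|^2\ge-2h\int w|u_0|^2 .
\]
By Eq.\ (\ref{first}), the contribution of $U$ is at most $C\mu^{-3/2}e^{-\eta|z_0|}$ in modulus. This is less than $1$ if $|z_0|\ge C_0M$ with $C_0$ large. Then $Q_w\le C$, and Eq.\ (\ref{mean}) shows that
\begin{equation}\label{far}
|u|\le C\quad\text{for }r\ge C_0M .
\end{equation}

{\it On a ring.} Take $d=|r-R|$ with $R\ge0$, and let $w_m=\langle\phi_m,w\phi_m\rangle\in(0,1]$. By Eq.\ (\ref{phi}), $w_m\ge c$ when $|\sqrt m-R|\le1$. Let $u^{(m)}$ be the component of $u$ of angular momentum $m$. We test Eq.\ (\ref{GP}) against
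\[
T=\sum_{m\ge0}w_mu^{(m)}=\Pi(wu_0)+T_\perp,\qquad T_\perp=\sum_{m\ge0}w_mu_\perp^{(m)}.
\]
As $H$ commutes with $L_z$, we can apply Eq.\ (\ref{coer}) to each $u^{(m)}$:
\[
\mu^{-1}\langle T,Hu\rangle\ge c\sum_mw_m\kappa^{M-m}|c_m|^2+c\mu^{-1}\|T_\perp\|^2 .
\]
With $X=\mu\|u\|_6^6$, we also have
\[
|\langle T_\perp,|u|^2u-u\rangle|\le\|T_\perp\|\left(\|u\|_6^3+\|u_\perp\|\right)\le c\mu^{-1}\|T_\perp\|^2+C(1+X).
\]
We combine these two inequalities with Eq.\ (\ref{weight}), and note that $\sum w_m|c_m|^2=\int w|u_0|^2\le Q_w+\int w$. This gives
\begin{equation}\label{ring}
\int_{|r-R|\le1}|u_0|^4+\sum_{|\sqrt m-R|\le1}(1+\kappa^{M-m})|c_m|^2\le C(1+R+X).
\end{equation}
Now split the integral defining $X$ at $r=C_0M$. Equations (\ref{first}), (\ref{far}) and (\ref{ring}) give $X\le C+C\mu^{1/2}M(M+X)$, so that $X\le C$.

From Eqs.\ (\ref{mean}), (\ref{far}) and (\ref{ring}) we deduce
\begin{equation}\label{bounds}
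\begin{gathered}
\|u\|_\infty\le CM^{1/4},\qquad \|u\|_6^6\le C/\mu,\qquad |c_m|^2\le C\sqrt{1+m},\\
\sum_{m\le L}|c_m|^2\le C(1+L),\qquad W\equiv\sum_m\kappa^{M-m}|c_m|^2\le CM .
\end{gathered}
\end{equation}
Finally $\|Uu_0\|^2\le A\mu W$, so that Eq.\ (\ref{perp}) improves to
\begin{equation}\label{perp2}
\|u_\perp\|+\|u_\perp\|_\infty\le C\sqrt{\mu M}.
\end{equation}

\section*{IV. LOWEST LANDAU LEVEL ANALYSIS}

\subsection*{A. The Inner Boundary}

We write $t_+=\max(t,0)$. By Eq.\ (\ref{perp2}), $\rho\le2\sum|c_m|^2|\phi_m|^2+C\mu M$. We group the modes according to $R\le\sqrt m<R+1$, with $R$ an integer. In such a group, $M-m\ge(R_1-R-1)^2$ if $R+1\le R_1$. By Eqs.\ (\ref{phi}) and (\ref{ring}), the group contributes at most
\[
C\exp\left[-(R_1-R-1)_+^2\ln\kappa-(|r-R|-1)_+^2\right].
\]
Summing over $R$, and using $\mu M\le Ce^{-cM}$, we find
\begin{equation}\label{upper}
\rho(r)\le Ce^{-c(R_1-r)_+^2}.
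\end{equation}
Together with Eqs.\ (\ref{mean}) and (\ref{perp2}), this gives $|u|^2\le1/M$ at every point with $r\le R_1-C\sqrt{\ln M}$.

To see that the condensate does reach $R_1$, we use its stability. Let $\mathcal L=\mu^{-1}H-1+2|u|^2$, so that $\mathcal Lu=|u|^2u$. The second variation of $\F$ in the direction $e^{i\alpha}\varphi$, averaged over $\alpha$, shows that $\langle\varphi,\mathcal L\varphi\rangle\ge0$ for $\varphi$ orthogonal to $u$.

Now let $\varphi$ be in the LLL, with $\|\varphi\|\le1$ and $\|\varphi\|_1\le C\mu^{-1/4}$. Then $\beta=\langle u,\varphi\rangle/N$ is $O(M^{1/4}\mu^{3/4})$. We apply the stability inequality to $\varphi-\beta u$. The terms containing $\beta$ are bounded by $2|\beta|\,\|u\|_6^3+|\beta|^2Q(u)=o(1)$, so that
\begin{equation}\label{stab}
2\int|u|^2|\varphi|^2\ge\langle\varphi,(1-h\hat m-\kappa^{M-\hat m})\varphi\rangle-o(1).
\end{equation}
Fix an integer $k_0$ with $\kappa^{-k_0}\le1/4$. For $R_1\le R\le R_2/2$, take $\varphi=\phi_m$ with $m=\lceil R^2\rceil+k_0$. Then $\int|u|^2|\phi_m|^2\ge1/4-o(1)$. Since $\rho\le C$, Eq.\ (\ref{phi}) implies
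\begin{equation}\label{lower}
\int_{R-C}^{R+C}\rho(r)\,dr\ge c .
\end{equation}

The same inequality locates the boundary in each direction. Let $R_1+2\sqrt{\ln M}\le|z_0|\le R_2/2$, and let $\chi=\sqrt\pi\sum\phi_m(z_0)^*\phi_m$ be the coherent state at $z_0$. It satisfies $|\chi|^2=\pi^{-1}e^{-|z-z_0|^2}$ and $\langle\chi,\hat m\chi\rangle=|z_0|^2$. By Eq.\ (\ref{phi}), its modes $m<M+k_0$ have total mass $O(M^{-2})$. We remove them and use the result as $\varphi$ in Eq.\ (\ref{stab}). Since $|u|^2\le C\sqrt M$, we get
\[
\int_{|z-z_0|\le\sqrt{\ln M}}|u|^2|\chi|^2\ge\tfrac14-o(1).
\]
Thus $|u|^2\ge1/5$ at some point within $\sqrt{\ln M}$ of $z_0$.

\subsection*{B. Shifting the Angular Momentum}

We first discard the lowest modes, and set $u_*=\sum_{m\ge M/2}c_m\phi_m$. The bound on $W$ shows that $u_0-u_*$ is $O(e^{-cM})$ in every $L^p$. Let $S\phi_m=\phi_{m+1}$ and $K=\lfloor M^{3/4}\rfloor$. We claim that for all integers $|s|\le K$,
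\begin{gather}
\left|Q(S^{s+1}u_*)-2Q(S^su_*)+Q(S^{s-1}u_*)\right|\le\frac CM,\label{second}\\
\left|Q(S^su_*)^{1/2}-Q(u_*)^{1/2}\right|\le CM^{1/4}.\label{firstdiff}
\end{gather}

Let $v=S^su_*=\sum a_m\phi_m$. Only modes $m\ge M/3$ are present, and $\sum_{m\le L}|a_m|^2\le CL$. We use the standard expansion of the quartic term in this basis (see for instance \cite{GGT}). With $L=m+n$ and $\Phi_L$ the normalized function $z^Le^{-r^2}$,
\[
\phi_m\phi_n=\frac{p_{mn}}{\sqrt{2\pi}}\,\Phi_L,\qquad p_{mn}^2=2^{-L}\binom Lm\le e^{-x/2},\qquad x\equiv\frac{(m-n)^2}L .
\]
The inequality is Hoeffding's bound, and in this subsection $x$ always denotes this ratio. Define
\[
b_L^{(k)}=\sum_{m+n=L}a_ma_np_{mn}x^k,\qquad b_L=b_L^{(0)},\qquad Y(v)=\sum_L\frac{|b_L|^2}{L^2}.
\]
Then $v^2=(2\pi)^{-1/2}\sum b_L\Phi_L$ and $2\pi Q(v)=\sum|b_L|^2$. All sums run over $L\ge2M/3$. For such $L$ and fixed $q>0$,
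\begin{equation}\label{moment}
\int\frac{|\Phi_L|^2}{(M+r^2)^q}\asymp L^{-q}.
\end{equation}
The lower bound is Jensen's inequality, and the upper bound is obtained by dropping $M$. Hence $Y(v)\asymp\int|v|^4(M+r^2)^{-2}$, and Eq.\ (\ref{ring}) gives $Y(u_*)\le C/M$.

{\it The moments.} Write $v=fe^{-r^2/2}$ and consider
\[
D_k(z)=e^{-r^2}\,\partial_\tau^{2k}\left[f(e^\tau z)f(e^{-\tau}z)\right]_{\tau=0}=\frac1{\sqrt{2\pi}}\sum_LL^kb_L^{(k)}\Phi_L(z).
\]
For complex $\tau$ with $|\tau|=1/(1+r)$, the points $e^{\pm\tau}z$ lie within distance $2$ of $z$. Moreover
\[
e^{-r^2}|f(e^\tau z)f(e^{-\tau}z)|=|v(e^\tau z)v(e^{-\tau}z)|\,e^{r^2[\cosh(2\Re\tau)-1]},
\]
and the last factor is bounded. Cauchy's estimate and Eq.\ (\ref{mean}) give
\[
|D_k(z)|^2\le C(1+r)^{4k}\int_{|z'-z|<3}|v|^4 .
\]
We integrate against $(M+r^2)^{-2k-2}$ and use Eq.\ (\ref{moment}), to find
\begin{equation}\label{bk}
\sum_L|b_L^{(k)}|^2L^{-2}\le CY(v),\qquad k=0,1,2 .
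\end{equation}

{\it One step of the shift.} We have $b_{L\pm2}(S^{\pm1}v)=\sum_{m+n=L}a_ma_np_{mn}t^\pm$, where $t^\pm=p_{m\pm1,n\pm1}/p_{mn}$. Explicitly,
\[
t^+=\left[\frac{(L+1)(L+2)}{(L+2)^2-Lx}\right]^{1/2},\qquad t^-=\left[\frac{L-x}{L-1}\right]^{1/2}.
\]
For $x\le L/4$, a Taylor expansion in $1/L$ and $x/L$ gives
\[
t^\pm=1\pm\frac{x-1}{2L}+\frac{P^\pm(x)}{L^2}+O\left(\frac{(1+x)^3}{L^3}\right),
\]
where $P^\pm$ are fixed polynomials of degree at most two. For $x>L/4$, we have $t^\pm\le C\sqrt L$ and $p_{mn}\le e^{-L/16}$. In both cases the remainder multiplied by $p_{mn}$ is $O(L^{-3})$. Since $\sum_{m+n=L}|a_ma_n|\le CL$, it contributes $O(L^{-2})$ to the sum. By Eq.\ (\ref{bk}), we conclude that
\begin{equation}\label{step}
b_{L\pm2}(S^{\pm1}v)=b_L\pm\frac{\beta_L}L+\frac{\epsilon_L^\pm}{L^2},\qquad
\sum_L\frac{|\beta_L|^2+|\epsilon_L^\pm|^2}{L^2}\le C\left(Y(v)+\frac1M\right),
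\end{equation}
with $\beta_L=(b_L^{(1)}-b_L)/2$.

The inequality $|a+b|^2\le(1+1/M)|a|^2+(1+M)|b|^2$ now gives
\[
Y(S^{\pm1}v)\le(1+C/M)Y(v)+C/M^2 .
\]
By iteration, $Y(S^su_*)\le C/M$ for all $|s|\le K$. Equation (\ref{step}) then shows that $Q^{1/2}$ changes by $O(M^{-1/2})$ at each step, which proves Eq.\ (\ref{firstdiff}). In $Q(Sv)+Q(S^{-1}v)-2Q(v)$, the products of $b_L$ with $\pm\beta_L/L$ cancel. What remains is bounded by $C\sum(|b_L|^2+|\beta_L|^2+|\epsilon_L^+|^2+|\epsilon_L^-|^2)L^{-2}$, which proves Eq.\ (\ref{second}).

\subsection*{C. The Energy Stored in the Barrier}

We now show that the condensate presses against the barrier, in the sense that
\begin{equation}\label{pressure}
W_*\equiv\sum_{m\ge M/2}\kappa^{M-m}|c_m|^2\ge c .
\end{equation}

{\it Comparison with LLL states.} The only cross term between $u_*$ and $u-u_*$ in $\langle u,Hu\rangle$ is $2\Re\langle Uu_*,u_\perp\rangle$. By Eq.\ (\ref{toep}), $\|Uu_*\|^2\le A\mu\gamma^{M/2}W$, so that this term is $O(\mu M\gamma^{M/4})=o(\mu)$. With Eq.\ (\ref{coer}), this gives
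\[
\mu^{-1}\langle u,Hu\rangle\ge\mu^{-1}\langle u_*,Hu_*\rangle+\mu^{-1}\|u_\perp\|^2-o(1).
\]
By convexity,
\[
\tfrac12Q(u)\ge\tfrac12Q(u_*)-2|\langle|u_*|^2u_*,u-u_*\rangle|\ge\tfrac12Q(u_*)-\mu^{-1}\|u_\perp\|^2-\mu\|u_*\|_6^6-o(1).
\]
Since $\mu\|u_*\|_6^6\le C$ and $\|u\|^2-\|u_*\|^2=o(1)$, we obtain $\F(u)\ge\F(u_*)-C$.

Let $v$ be a trial state and $\lambda=N/\|v\|^2$. The inequality $\F(\sqrt\lambda v)\ge\F(u)=-Q(u)/2$ can be rewritten as
\[
\F(v)\ge\F(u)-\tfrac12(\lambda-1)\left[Q(v)-Q(u)/\lambda\right].
\]
Call $v$ admissible if $\|v\|^2-N$ and $\|v\|_4-\|u\|_4$ are both $O(M)$. In that case $\lambda-1=O(\mu M)$, and the last term is $O(M^2\mu^{1/4})=o(1)$. Therefore
\begin{equation}\label{quasi}
\F(v)\ge\F(u_*)-C\quad\text{for admissible }v .
\end{equation}
By Eq.\ (\ref{firstdiff}), the states $S^su_*$ with $|s|\le K$ are admissible. By Eq.\ (\ref{FLLL}), their energy is
\[
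\F(S^su_*)=G(s)+\kappa^{-s}W_*,\qquad G(s)=\sum_{m\ge M/2}[h(m+s)-1]|c_m|^2+\tfrac12Q(S^su_*).
\]
The first term of $G$ is affine in $s$, so that the second differences of $G$ are $O(1/M)$ by Eq.\ (\ref{second}).

{\it Outward shift.} The state $v=S^Ku_*$ leaves an almost empty band beyond the wall, which we fill with $y_I$. Here $I$ is the set of integers in $[M+K/4,M+K/2]$. For every choice of phases $v+y_I$ is admissible, since $\|y_I\|_4\le C\|y_I\|\le C\sqrt K$ and $|\langle v,y_I\rangle|\le C\sqrt{MK}$.

Let $a_n$ be the coefficients of $v$. Since $\sigma_I$ is radial,
\[
\int\sigma_I|v|^2=\frac1{2\pi}\sum_n|a_n|^2\sum_{m\in I}p_{mn}^2=o(1).
\]
Indeed, the modes $n<M+3K/4$ have total mass at most $\kappa^{-K/4}W$. For the others, $n-m\ge K/4$ and $p_{mn}^2\le\exp[-c(n-m)K/M]$, while $K^2/M\asymp\sqrt M$ and $|a_n|^2\le C\sqrt n$.

On $I$ we have $\kappa^{M-m}+hm=o(1)$. Equations (\ref{FLLL}) and (\ref{random}) show that, for some choice of phases,
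\[
\F(v+y_I)\le\F(v)-\left(1-\frac1\pi-o(1)\right)|I|\le\F(v)-\frac K8 .
\]
By Eq.\ (\ref{quasi}), $G(K)-G(0)\ge K/8-C$. The increments of $G$ on $[-K,K]$ differ from one another by $O(K/M)=o(1)$. Hence all of them are at least $1/10$.

{\it Inward shift.} For $1\le k\le K$, Eq.\ (\ref{quasi}) applied to $S^{-k}u_*$ gives
\[
\kappa^kW_*\ge G(0)-G(-k)-C\ge\frac k{10}-C,
\]
with $C$ independent of $k$. Choosing a large fixed $k$ proves Eq.\ (\ref{pressure}).

\subsection*{D. The Circulation}

{\it The modes at the wall.} The scalar product of Eq.\ (\ref{GP}) with $\phi_m$ is
\[
(\kappa^{M-m}+hm-1)c_m=-\langle\phi_m,|u|^2u\rangle-\mu^{-1}\langle U\phi_m,u_\perp\rangle .
\]
For $m\le M-1$, the factor on the left is at least $c\kappa^{M-m}$, and the first term on the right is at most $\|\phi_m\|_1\|u\|_\infty^3\le CM$. With Eqs.\ (\ref{toep}) and (\ref{perp2}), we obtain
\begin{equation}\label{low}
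\kappa^{(M-m)/2}|c_m|\le CM\kappa^{(m-M)/2}+CM^{1/2}\gamma^{m/2}.
\end{equation}
Since $\gamma>1/\kappa$, it follows that
\begin{equation}\label{low2}
\kappa^{M-m}|c_m|^2\le CM^2\gamma^{M-m},\qquad M/2\le m\le M-1 .
\end{equation}
For larger $m$ we use $|c_m|^2\le C\sqrt m$. Both tails of the sum $W_*$ thus decay geometrically, and Eq.\ (\ref{pressure}) becomes
\begin{equation}\label{window}
\sum_{|m-M|\le C\ln M}\kappa^{M-m}|c_m|^2\ge c .
\end{equation}

{\it Comparison with a giant vortex.} Let $m_0=\lfloor M\rfloor$ and $\zeta=z/\sqrt{m_0}$. By Stirling's formula, for $\xi$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{giant}
\ln|\phi_{m_0}(\xi R_1)|^2=-M(\xi^2-1-\ln\xi^2)+O(\ln M).
\end{equation}
The quotient
\[
F=\frac{u_0}{\phi_{m_0}}=\sum_{j\ge-m_0}c_{m_0+j}\,d_j\,\zeta^j,\qquad d_j=\left[\frac{m_0!\,m_0^j}{(m_0+j)!}\right]^{1/2}\le1,
\]
is analytic for $z\ne0$. We study it on the annulus $\mathcal A=\{r_-<r<r_+\}$, where
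\[
r_-=\xi_0\sqrt{m_0},\qquad \xi_0^2=\frac{\max(\gamma,e^{-1/5})}\kappa<\frac1\kappa,\qquad r_+=R_1+3\sqrt{\ln M}.
\]
On $r=r_+$, Eqs.\ (\ref{bounds}) and (\ref{giant}) give $|F|\le M^C$. On $r=r_-$ we bound the series in three parts. The terms $j\ge0$ add up to $O(M^{1/4})$. Each term with $j<0$ and $m_0+j\ge M/2$ is $O(M)$, by Eq.\ (\ref{low2}). For the remaining terms,
\[
|c_{m_0+j}|^2\le CM\kappa^{-|j|},\qquad d_j^2=\prod_{i=0}^{|j|-1}\left(1-\frac i{m_0}\right)\le e^{-|j|/5},
\]
so that each of them is $O(\sqrt M)$. By the maximum principle there is a constant $C_1$ such that
\[
q=C_1\ln M-\ln|F|
\]
is a nonnegative superharmonic function on $\mathcal A$.

On the circle $|\zeta|^2=1/\kappa$, the average of $|F|^2$ is $\sum|c_{m_0+j}|^2d_j^2\kappa^{-j}$. Since $d_j\to1$ uniformly for $|j|\le C\ln M$, this average is at least $c$ by Eq.\ (\ref{window}). Hence $q\le C\ln M$ at some point of that circle. In the variable $\zeta$, the domain $\mathcal A$ contains the fixed annulus $\xi_0<|\zeta|<1$. We apply the mean value inequality for $q$ along a chain of overlapping disks of fixed size. It shows that the integral of $q$ over a fixed thinner annulus around $|\zeta|^2=1/\kappa$ is $O(\ln M)$.

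The circular average $\bar q$ is therefore $O(\ln M)$ at some radius in this thinner annulus. As a function of $\ln r$, it is concave and nonnegative on an interval of bounded length, and that radius is at a distance at least $c$ from both ends. Consequently
\begin{equation}\label{qbar}
0\le\bar q(r)\le C\ln M,\qquad r_-<r<r_+ .
\end{equation}
Let $\nu_0(r)$ be the number of zeros of $u_0$ in $|z|<r$, counted with multiplicity. Jensen's formula reads $\nu_0(r)-m_0=-d\bar q/d\ln r$, with the derivative taken from the left. By concavity and Eq.\ (\ref{qbar}),
\begin{equation}\label{nu0}
-\frac{C\ln M}{\ln(r/r_-)}\le\nu_0(r)-m_0\le\frac{C\ln M}{\ln(r_+/r)} .
\end{equation}

{\it Return to the full wave function.} Let $R_1/\sqrt\kappa\le r\le R_1+\sqrt{\ln M}$. Equation (\ref{giant}) gives $|\phi_{m_0}|^2\ge M^{-C}\kappa^{-M}e^{(1-1/\kappa)M}$, whereas $|u_\perp|^2\le CM\kappa^{-M}$. Thus
\begin{equation}\label{small}
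|u/\phi_{m_0}-F|\le e^{-cM}.
\end{equation}
By Eq.\ (\ref{qbar}), the circular average of $|F|^2$ lies between $M^{-C}$ and $M^C$. The same is then true of $\rho/|\phi_{m_0}|^2$.

Let $z$ be a point of such a circle. By Eq.\ (\ref{qbar}), the integral of $q$ over the unit disk centered at $z$ is $O(R_1\ln M)$. We have $-\nabla^2q=2\pi\sum\delta_{z_i}$, where the $z_i$ are the zeros of $F$. Testing against a cutoff function shows that $O(R_1\ln M)$ of them lie within distance $1/2$ of $z$. We can also choose $t\in[1/4,1/2]$ such that the average of $q$ on $|z'-z|=t$ is $O(R_1\ln M)$. Jensen's formula on that circle gives
\[
q(z)\le CR_1\ln M+\sum_{|z_i-z|<t}\ln\frac t{|z_i-z|}.
\]
If $r$ differs from every $|z_i|$ by at least $e^{-M^{2/5}}$, then $q=O(M^{9/10}\ln M)=o(M)$ on the whole circle of radius $r$. By Eq.\ (\ref{small}), $|u_\perp|<|u_0|$ there. Hence $\psi$ has no zero on this circle, and $\nu(r)=\nu_0(r)$. By Eq.\ (\ref{nu0}), at most $2M$ zeros satisfy $|z_i|\le R_1+2\sqrt{\ln M}$. The excluded radii thus have total length less than $e^{-M^{1/3}}$.

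\subsection*{E. Summary of the main results}

Equation (\ref{mu}), Sect.\ IV\,A and Sect.\ IV\,D prove the following.

\medskip
\noindent{\bf Theorem.} {\it Fix $g,A,l>0$. There are $c,C>0$ and $\Omega_0<1$ such that the following holds for $\Omega_0<\Omega<1$ and for every ground state $\psi$ of the energy (\ref{en}). The number $M=R_1^2$ defined in Eq.\ (\ref{defM}) satisfies
\[
\left|M-\frac{|\ln(1-\Omega)|}{2\ln(1+l^2)}\right|\le C .
\]

(i) Inner radius. The circular average $\rho$ of $g|\psi|^2/\mu$ satisfies
\[
\rho(r)\le Ce^{-c(R_1-r)_+^2}\ \text{ for all }r,\qquad \int_{R-C}^{R+C}\rho\,dr\ge c\ \text{ for }R_1\le R\le R_2/2 .
\]
Moreover $g|\psi|^2\le\mu/M$ for $r\le R_1-C\sqrt{\ln M}$. Every closed disk of radius $3\sqrt{\ln M}$ with center in $R_1\le r\le R_2/2$ contains a point where $g|\psi|^2\ge\mu/5$.

(ii) Density in the hole. For $(1+l^2)^{-1/2}\le\xi\le1$,
\[
\left|\ln\rho(\xi R_1)+M(\xi^2-1-\ln\xi^2)\right|\le C\ln M .
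\]

(iii) Circulation. For all $r$ in $[R_1/\sqrt{1+l^2},\,R_1+\sqrt{\ln M}\,]$ outside a set of measure at most $e^{-M^{1/3}}$, $\psi$ has no zero on the circle of radius $r$ and
\[
-C\ln M\le\nu(r)-M\le\frac{CR_1\ln M}{(R_1-r)_++\sqrt{\ln M}} .
\]
The number $\nu_0(r)$ of zeros of $\Pi\psi$ obeys the same bounds for all $r$ in this interval.}
\medskip

In particular, for any fixed $\xi<1$, the circulation is $M+O(\ln M)$ throughout the ring $R_1/\sqrt{1+l^2}\le r\le\xi R_1$, apart from the exceptional radii. This ring contains only $O(\ln M)$ zeros of $\Pi\psi$, whereas a uniform lattice would place a number of order $M$ there. At the boundary of the hole, the circulation is $M+O(\sqrt{M\ln M})$.

The proof also applies if the minimization is restricted to the LLL, as in \cite{AM}. Then $u_\perp=0$, and there are no exceptional radii. The last term of Eq.\ (\ref{low}) is absent, so that one can take $\xi_0=1/\kappa$. In that case $\nu(\xi R_1)=M+O(\ln M)$ for every fixed $\xi$ with $(1+l^2)^{-1}<\xi<1$.

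\section*{V. COMPARISON WITH THE THOMAS-FERMI APPROXIMATION}

The radius $R_1^{\rm TF}$ of Eq.\ (\ref{AM}) is defined by $U(r)=\mu$. However, a particle in the state $\phi_m$, which is concentrated at $r=\sqrt m$, has the potential energy $A\kappa^{-m-1}$. For large $m$ this is much greater than $U(\sqrt m)=Ae^{-l^2m}$, because the inner tail of the orbital overlaps the barrier. The barrier cannot be treated as slowly varying, and
\[
\left(\frac{R_1^{\rm TF}}{R_1}\right)^2\longrightarrow\frac{\ln(1+l^2)}{l^2}\in\left(\frac1{1+l^2},1\right).
\]
For a wide beam the two radii are close, with $R_1/R_1^{\rm TF}\to1+l^2/4+O(l^4)$. For the value $l=5$ used in \cite{AM}, the limiting ratio is about $2.8$.

The circle of radius $R_1^{\rm TF}$ lies inside the ring covered by parts (ii) and (iii) of the theorem. The density there is smaller than in the bulk by a power of $1-\Omega$. The circulation near this circle is $M+O(\ln M)$, which exceeds $(R_1^{\rm TF})^2$ by the limiting factor $l^2/\ln(1+l^2)$. The excess over a uniform lattice predicted in \cite{AM} is therefore present at that radius, but it is a bounded factor. With either definition of the inner radius,
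\[
\frac{\nu}{R_1R_2}\asymp(1-\Omega)^{1/4}|\ln(1-\Omega)|^{1/2}\longrightarrow0 .
\]
In the simulations of Table I of \cite{AM}, the circulation is $2$ or $3$ and $M$ is less than $2$. These values are too far from the limit to distinguish the two laws.

\section*{VI. CONCLUSION}

For a condensate in a harmonic plus Gaussian trap at fast rotation, we have found the radius of the hole up to a bounded error, and the circulation up to an error of order $\ln|\ln(1-\Omega)|$. The Gaussian excludes the states of angular momentum less than $M$, and the condensate occupies states within $O(\ln M)$ of this threshold. To leading order, the circulation is that of a uniform lattice filling the hole, but almost all of it is enclosed in the smaller disk of radius $R_1/\sqrt{1+l^2}$. We have not determined how the vortices are arranged inside this disk, nor whether the error $\ln M$ in the circulation can be removed.

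\end{document}
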